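\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{H_0^1(\Omega)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[2]{\smallbreak\noindent\textbf{Step #1:} \textit{#2}\ }

\begin{document}

\title[Short proofs for a problem with critical growth in the gradient]
{Short proofs of existence and multiplicity for an indefinite elliptic problem
with critical growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded domain $\Omega\subset\R^N$, $N\ge2$, we study the problem
\[
-\Delta u=(\lambda c_+-c_-)u+\mu|\nabla u|^2+h,\qquad u\in\Ho\cap L^\infty(\Omega),
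\]
with $\mu>0$ constant and $c_\pm,h\in L^q(\Omega)$, $q>N/2$. De Coster and Fern\'andez
characterized its solvability for $\lambda\le0$, and showed that a solution for $\lambda=0$
gives two solutions for small $\lambda>0$. We give short proofs of both results. The first
reduces to two linear problems. For the second we center the Cole--Hopf transformation at a
solution, which removes $h$ from the equation. The method also yields their three theorems on
the structure of the solution set.
\end{abstract}
\maketitle

\section{Introduction and main results}

This note is concerned with the bounded weak solutions of
\begin{equation}\tag{$P$}\label{P}
-\Delta u=c(x)u+\mu|\nabla u|^2+h(x),\qquad u\in X:=\Ho\cap L^\infty(\Omega).
\end{equation}
Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded domain, $c,h\in L^q(\Omega)$ with
$q>N/2$, and $\mu>0$ is a constant. Negative $\mu$ are covered by changing $u$ into $-u$.

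The behavior of \eqref{P} is governed by the sign of $c$. In the \emph{coercive case}
$c\le-\alpha_0<0$, existence goes back to Boccardo, Murat and Puel; see \cite{BMP}. In the
\emph{weakly coercive case} $c\equiv0$ a restriction on $h$ is needed \cite{FM,DF18}. For the
\emph{limit coercive case} $c\le0$, uniqueness was proved in \cite{ADJT}, and sufficient
conditions for existence were given in \cite{ADJT,DF18}.

In the \emph{non-coercive case} uniqueness is lost. Two solutions were found by Jeanjean and
Sirakov \cite{JS} for $c\gneqq0$, and by Jeanjean and Ramos Quoirin \cite{JRQ} for
sign-changing $c$ and $h\gneqq0$, in both cases for small data. Methods based on a priori bounds
allow $\mu$ to vary, under other restrictions on the coefficients \cite{ADJT,DJ,DFJ}; see also
\cite{RS}. For constant $\mu$, De Coster and Fern\'andez \cite{DF} let both $c$ and $h$ change
sign. Our aim is to give simpler proofs of their theorems.

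For $d\in L^q(\Omega)$ set, with the convention $\inf\emptyset=+\infty$,
\[
W_d:=\{\phi\in\Ho: d\phi=0\text{ a.e.},\ \|\nabla\phi\|_2=1\},\qquad
m_d:=\inf_{\phi\in W_d}\int_\Omega\big(|\nabla\phi|^2-\mu h\phi^2\big).
\]

\begin{theorem}[{\cite[Theorem 1.1]{DF}}]\label{T1}
Let $c=-d$ with $d\ge0$. Then \eqref{P} is solvable exactly when $m_d>0$, and the solution is
unique.
\end{theorem}

In the non-coercive case we put $c_\lambda:=\lambda c_+-c_-$ and consider
\begin{equation}\tag{$P_\lambda$}\label{Pl}
-\Delta u=c_\lambda(x)u+\mu|\nabla u|^2+h(x),\qquad u\in X,
\end{equation}
where
\begin{equation}\tag{$A_1$}\label{A1}
c_+,c_-,h\in L^q(\Omega),\qquad c_+\gneqq0,\qquad c_-\ge0,\qquad c_+c_-\equiv0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{DF}}]\label{T2}
If \eqref{A1} holds and $(P_0)$ is solvable, there is $\Lambda>0$ such that \eqref{Pl} admits
two distinct solutions whenever $0<\lambda<\Lambda$.
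\end{theorem}

These two theorems are our main object. They are refined in \cite{DF} under the assumption
\begin{equation}\tag{$A_2$}\label{A2}
\text{\eqref{A1} holds,}\qquad \partial\Omega\in\mathcal C^{1,1},\qquad
c_+,c_-,h\in L^p(\Omega)\ \text{ for some }p>N,
\end{equation}
and we recover the refinements as well. For $u,v\in\mathcal C^1_0(\overline\Omega)$, write
$u\ll v$ if $v-u$ is positive in $\Omega$ and has negative outer normal derivative on
$\partial\Omega$. Let $u\prec v$ mean $u\ll v$ when \eqref{A2} holds, and $u\lneqq v$ otherwise.
For $u\in X$ define
\begin{equation}\label{gamma}
\gamma(u):=\inf\Big\{\int_\Omega e^{2\mu u}\big(|\nabla\phi|^2+c_-\phi^2\big):\
\phi\in\Ho,\ \int_\Omega e^{2\mu u}c_+\phi^2=1\Big\}\in\,]0,+\infty[\,.
\end{equation}
This is the principal eigenvalue of
$-\Delta\varphi-2\mu\nabla u\cdot\nabla\varphi+c_-\varphi=\gamma c_+\varphi$.

\begin{theorem}[{cf.\ \cite[Theorems 1.4--1.6]{DF}}]\label{T3}
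Let \eqref{A1} hold, let $u_0$ solve $(P_0)$, and set $\gamma_1:=\gamma(u_0)$.
\begin{itemize}
\item[i)] Suppose $c_+u_0\gneqq0$. For $\lambda>0$, each solution with $c_+u\ge0$ satisfies
$u_0\prec u$. There is $\bar\lambda\in\,]0,+\infty[$ with the following properties. For
$0<\lambda<\bar\lambda$ there are solutions $u_{\lambda,1},u_{\lambda,2}$ with
$u_0\prec u_{\lambda,1}\prec u_{\lambda,2}$, and $u_{\lambda,1}\prec u_{\lambda',1}$ if
$\lambda<\lambda'$. For $\lambda=\bar\lambda$ there is exactly one solution $\bar u$, and
$u_0\prec\bar u$. For $\lambda>\bar\lambda$ no solution satisfies $c_+u\ge0$.
\item[ii)] Suppose $c_+u_0\lneqq0$. For each $\lambda>0$ there are solutions
$u_{\lambda,1}\prec u_{\lambda,2}$ with $u_{\lambda,1}\prec u_0$ and
$c_+u_{\lambda,2}\not\le0$, and $u_{\lambda',1}\prec u_{\lambda,1}$ if $\lambda<\lambda'$.
\item[iii)] Suppose $c_+u_0\equiv0$, so that $u_0$ solves every \eqref{Pl}. There is a solution
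$u\succ u_0$ if $0<\lambda<\gamma_1$, no solution other than $u_0$ if $\lambda=\gamma_1$, and a
solution $u\prec u_0$ if $\lambda>\gamma_1$.
\end{itemize}
Under \eqref{A2}, all solutions lie in $\mathcal C_0^1(\overline\Omega)$.
\end{theorem}

\begin{remark}
Under \eqref{A2}, Theorem \ref{T3} contains the three cited theorems. The Lipschitz regularity
of $\partial\Omega$, which \cite{DF} assumes in Theorems \ref{T1} and \ref{T2}, is not needed.
\end{remark}

Let us explain where the simplification lies. In \cite{DF18,DF} solutions are critical points
in the Cole--Hopf variable $v=(e^{\mu u}-1)/\mu$, and one must guarantee that $v>-1/\mu$. This
requires an a priori lower bound, a lower solution below all upper solutions, and a truncation
at that lower solution. The truncation and the terms in $h$ are then carried through the proofs
of coercivity, of the mountain-pass geometry and of the Palais--Smale condition.

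Our proofs of Theorems \ref{T1} and \ref{T2} do without this construction. For Theorem
\ref{T1} we replace the convex function $w\ln w$ by one of its tangent lines. Ordered lower and
upper solutions then come from two linear problems. For Theorem \ref{T2} the implicit function
theorem gives a first solution $u_1$, and we take $z=e^{\mu(u-u_1)}-1$ as unknown. The equation
becomes
\[
-\dv(\rho\nabla z)=\rho\,c_\lambda\,(1+z)\ln(1+z),\qquad\rho=e^{2\mu u_1}.
\]
Here $h$ has disappeared and $z=0$ is a strict local minimum of the energy. Since we look for
$z\ge0$, no lower bound is needed, and the compactness proof takes a few lines. Theorem
\ref{T3} follows from the same results and a comparison lemma. It needs no anti-maximum
principle, no comparison of $\mathcal C^1$ and $H^1$ minimizers, and no Hopf lemma with
unbounded coefficients.

Several ingredients are borrowed. The change of unknown combines that of Kazdan and Kramer
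\cite{KK} with the classical ground state substitution of Jacobi and Picone. The use of tangents
is the quasilinearization of Bellman and Kalaba \cite{BK}. Continuing a stable solution, and
finding a second one above it by a mountain pass, is a familiar scheme for convex problems
\cite{CR,BN}; see \cite{Te} for stable solutions with a quadratic gradient term. The test
function $\phi^2$ of Section \ref{S3} is the one used in \cite{DF}. In Section \ref{S4}, the
splitting $\ln(ty)=\ln t+\ln y$ and its combination with the energy identity come from
\cite{JRQ}, and are also used in \cite{DF}.

Section \ref{S2} collects the tools, and Section \ref{S3} proves Theorem \ref{T1}. Sections
\ref{S4} and \ref{S5}, which do not depend on Section \ref{S3}, prove Theorem \ref{T2}. Section
\ref{S6} is needed only for Theorem \ref{T3}.

\medbreak\noindent\textbf{Notation.}
\begin{enumerate}
\item[1)] Integrals are over $\Omega$, $\|u\|:=\|\nabla u\|_2$ and $u^\pm:=\max(\pm u,0)$.
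We write $u\lneqq v$ if $u\le v$ and $u\not\equiv v$.
\item[2)] Equations and inequalities are tested against the non-negative functions of $X$.
\item[3)] A \emph{weight} is a function $\rho\in H^1(\Omega)\cap L^\infty(\Omega)$ with
$\inf\rho>0$, and $\Delta_\rho z:=\dv(\rho\nabla z)$. Since $\rho X=X$, equations and
inequalities may be multiplied by a weight.
\end{enumerate}

\section{Preliminaries}\label{S2}

Replacing $(u,h)$ by $(\mu u,\mu h)$, \emph{we assume from now on that $\mu=1$}. We take $p$
and $q$ finite and set $r:=2q/(q-1)$, so that $\int|Vyz|\le\|V\|_q\|y\|_r\|z\|_r$. As $q>N/2$,
we can fix $\delta\in\,]0,1/2]$ such that $\Ho$ embeds compactly in $L^{(1+\delta)r}(\Omega)$.

Let $L=-\Delta_\rho+V$, where $\rho$ is a weight and $V\in L^q(\Omega)$. We call $L$
\emph{coercive} if $\int(\rho|\nabla\phi|^2+V\phi^2)\ge\kappa\|\phi\|^2$ on $\Ho$ for some
$\kappa>0$. The following standard facts hold for any $q>N/2$.
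\begin{itemize}
\item[(L1)] The map $\phi\mapsto\int V\phi^2$ is weakly sequentially continuous on $\Ho$, and
$\int|V|\phi^2\le\frac12\|\phi\|^2+C_V\|\phi\|_2^2$ for some $C_V>0$.
\item[(L2)] If $z\in\Ho$ and $Lz\in L^q(\Omega)$, then $z$ is bounded
\cite[Chapter 3, \S13]{LU}.
\item[(L3)] If $L$ is coercive, then $L^{-1}:L^q(\Omega)\to X$ is bounded, and every $z\in X$
with $Lz\ge0$ is non-negative.
\end{itemize}
The first part of (L3) follows from the Lax--Milgram theorem, (L2) and the closed graph
theorem. For the second, test with $z^-$.

Put $Au:=-\Delta u-|\nabla u|^2$, so that \eqref{P} reads $Au=cu+h$. We call $u\in X$ a
\emph{lower solution} if $Au\le cu+h$, and an \emph{upper solution} if $Au\ge cu+h$.

\begin{lemma}
For $u,a\in X$,
\begin{equation}\label{key}
-\dv\big(e^{2a}\nabla e^{u-a}\big)=-\dv\big(e^{u+a}\nabla(u-a)\big)=e^{u+a}(Au-Aa).
\end{equation}
In particular $-\Delta e^u=e^uAu$.
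\end{lemma}

\begin{proof}
The first equality is the chain rule. If $\phi\in X$ and $\psi:=e^{u+a}\phi$, then
\[
e^{u+a}\nabla(u-a)\cdot\nabla\phi=\nabla(u-a)\cdot\nabla\psi-(|\nabla u|^2-|\nabla a|^2)\psi,
\]
and integration gives the second.
\end{proof}

For completeness we include the classical monotone iteration.

\begin{lemma}\label{order}
If $\alpha\le\beta$ are a lower and an upper solution, then \eqref{P} has a solution between
them.
\end{lemma}

\begin{proof}
Let $M:=|h|+|c|(1+\|\alpha\|_\infty+\|\beta\|_\infty)$, $L:=-\Delta+M$ and
$F(x,s):=s(c\ln s+h+M)$. Then $F(x,\cdot)$ is non-decreasing on $[e^{\alpha(x)},e^{\beta(x)}]$,
$Le^\alpha\le F(x,e^\alpha)$ and $Le^\beta\ge F(x,e^\beta)$. Start from $w_0=e^\alpha$ and solve
$Lw_{n+1}=F(x,w_n)$ with $w_{n+1}\in1+X$. By (L3) and induction,
$e^\alpha\le w_n\le w_{n+1}\le e^\beta$. If $w$ is the pointwise limit, then
$F(x,w_n)\to F(x,w)$ in $L^q(\Omega)$ by dominated convergence. Hence $w\in1+X$ and
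$Lw=F(x,w)$, so $\ln w$ solves \eqref{P}.
\end{proof}

\section{The limit coercive case}\label{S3}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
If $u$ and $a$ are solutions, testing \eqref{key} with $v=u-a$ gives
$\int e^{u+a}(|\nabla v|^2+dv^2)=0$. This proves uniqueness. Let
$Q(\phi):=\int(|\nabla\phi|^2-h\phi^2)$.

\step{1}{If there is a solution $u$, then $m_d>0$.}
Test the equation with $\phi^2$, where $\phi\in\mathcal C_c^\infty(\Omega)$. By Poincar\'e's
inequality there is $\kappa>0$, independent of $\phi$, such that
\[
Q(\phi)+\int d\,u\,\phi^2=\int|\nabla\phi-\phi\nabla u|^2
=\int e^{2u}|\nabla(e^{-u}\phi)|^2\ge\kappa\|\phi\|_2^2 .
\]
The inequality between the outer terms extends to $\Ho$ by density. On $W_d$ we thus have
$Q(\phi)\ge\kappa\|\phi\|_2^2$, and also $Q(\phi)\ge\frac12-C_h\|\phi\|_2^2$ by (L1). Hence
$(C_h+\kappa)\,m_d\ge\kappa/2$.

\step{2}{If $m_d>0$, then $L:=-\Delta+Kd-h$ is coercive for some $K>0$.}
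Otherwise there are $\phi_n\rightharpoonup\phi$ with $\|\phi_n\|=1$ and
$1-\int h\phi_n^2+n\int d\,\phi_n^2\le1/n$. By (L1), $\int d\,\phi^2=0$ and
$\int h\phi^2\ge1\ge\|\phi\|^2$. So $\phi\ne0$, $\phi/\|\phi\|\in W_d$ and $Q(\phi)\le0$, a
contradiction.

\step{3}{If $L$ is coercive, there is a solution.}
By (L3) we can solve the linear problems
\[
-\Delta\alpha+d\alpha=h,\quad\alpha\in X,\qquad\text{and}\qquad Lw=e^{K-1}d,\quad w\in1+X.
\]
Clearly $\alpha$ is a lower solution. Since $e^s(K-s)\le e^{K-1}$ on $\R$, every $u\in X$
satisfies
\begin{equation}\label{tangent}
Le^u=e^u(Au+du-h)+d\,e^u(K-u)\le e^u(Au+du-h)+Lw .
\end{equation}
For $u=\alpha$ this gives $Le^\alpha\le Lw$, whence $e^\alpha\le w$ by (L3). Thus
$\beta:=\ln w$ lies in $X$ and $\alpha\le\beta$. For $u=\beta$, \eqref{tangent} says that
$\beta$ is an upper solution. Lemma \ref{order} concludes the proof.
\end{proof}

\section{A weighted variational problem and its Palais--Smale condition}\label{S4}

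In this section we show that a stable solution has a second solution above it. For $s>-1$ let
$g(s):=(1+s)\ln(1+s)$ and $G(s):=\int_0^sg$. For $s\ge0$ one checks directly that
\begin{equation}\label{g}
0\le g(s)-s\le Cs^{1+\delta},\qquad 0\le g(s)-s\ln s\le1+s,\qquad
sg(s)-2G(s)=\tfrac12s^2-(g(s)-s).
\end{equation}
Theorem \ref{T2} uses the next lemma only with $k=0$ and $b_n=b$.

\begin{lemma}\label{compact}
Let $\rho$ be a weight, $b_n\to b$ in $L^q(\Omega)$, $k\in L^\infty(\Omega)$ and
$f(x,s):=g(s^+)+k(x)(1+s^+)$. Suppose that $z_n\in\Ho$ satisfy
\begin{equation}\label{hyp}
\Delta_\rho z_n+b_nf(x,z_n)\to0\ \text{ in }H^{-1}(\Omega),\qquad
\int b_n(z_n^+)^2\le C\big(1+\|z_n\|^{3/2}\big).
\end{equation}
Then a subsequence converges in $\Ho$ to a solution $z\in X$ of $-\Delta_\rho z=bf(x,z)$.
\end{lemma}

\begin{proof}
Let $\ell(s):=s^+\ln s^+$, with $0\ln0=0$. Both $|\ell|$ and $|f|$ are at most
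$C(1+|s|^{1+\delta})$. Hence $\ell$ and $f$ map weakly convergent sequences of $\Ho$ to
convergent sequences of $L^r(\Omega)$.

Assume that, along a subsequence, $t_n:=\|z_n\|\to\infty$ and
$y_n:=z_n/t_n\rightharpoonup y$. By \eqref{g},
\[
\frac{f(x,z_n)}{t_n}=y_n^+\ln t_n+\theta_n,\qquad
|\theta_n|\le\eta_n:=|\ell(y_n)|+(1+\|k\|_\infty)(t_n^{-1}+y_n^+).
\]
The $\eta_n$ converge in $L^r(\Omega)$ to a function $\eta$ which vanishes wherever $y^+$
does. By \eqref{hyp},
\[
\int\rho\nabla y_n\cdot\nabla\phi=\ln t_n\int b_ny_n^+\phi+\int b_n\theta_n\phi+o(1)\|\phi\|,
\qquad\phi\in\Ho.
\]
Dividing by $\ln t_n$ and letting $n\to\infty$, we get $\int by^+\phi=0$ for all $\phi$. So
$by^+=0$, and therefore $b\eta=0$. Now take $\phi=y_n$ and use the second condition in
\eqref{hyp}:
\[
0<\inf\rho\le Ct_n^{-1/2}\ln t_n+\int|b_n|\,\eta_n|y_n|+o(1)\longrightarrow\int|b|\,\eta\,|y|=0 .
\]
This contradiction shows that $\{z_n\}$ is bounded.

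Along a subsequence $z_n\rightharpoonup z$. Then $b_nf(x,z_n)\to bf(x,z)$ in $H^{-1}(\Omega)$,
so $z_n\to z$ in $\Ho$ and $-\Delta_\rho z=bf(x,z)=V(1+z^+)$, where $V:=b(\ln(1+z^+)+k)$. All
powers of $\ln(1+z^+)$ are integrable, so $V\in L^{\tilde q}(\Omega)$ for $N/2<\tilde q<q$.
By (L2), applied to $-\Delta_\rho-V\mathbf 1_{\{z>0\}}$, the function $z$ is bounded.
\end{proof}

\begin{prop}\label{second}
Let $u$ solve \eqref{P} and set $\rho:=e^{2u}$. If $-\Delta_\rho-\rho c$ is coercive and
$c^+\not\equiv0$, then \eqref{P} has a solution $\tilde u\gneqq u$.
\end{prop}

\begin{proof}
Let $b:=\rho c$. By \eqref{key}, it suffices to find $z\in X$ with $z\gneqq0$ and
$-\Delta_\rho z=b\,g(z)$, and to put $\tilde u:=u+\ln(1+z)$. Consider the $\mathcal C^1$
functional
\[
J(z):=\frac12\int\rho|\nabla z|^2-\int b\,G(z^+),\qquad z\in\Ho .
\]
We check the three hypotheses of the mountain-pass theorem \cite{AR}.

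\step{1}{On small spheres centered at $0$, $\inf J>0=J(0)$.}
By \eqref{g}, $|G(s)-s^2/2|\le Cs^{2+\delta}$ for $s\ge0$. Coercivity, applied to $z^+$, then
gives $J(z)\ge\kappa\|z\|^2-C\|z\|^{2+\delta}$ with $\kappa>0$.

\step{2}{$J$ tends to $-\infty$ along a ray.}
Approximating $\mathbf 1_{\{b>0\}}$ in $L^r(\Omega)$, we find
$0\le\phi\in\mathcal C_c^\infty(\Omega)$ with $\int b\phi^2>0$. By dominated convergence,
$J(t\phi)/(t^2\ln t)\to-\frac12\int b\phi^2<0$ as $t\to+\infty$.

\step{3}{If $J(z_n)$ is bounded and $J'(z_n)\to0$, then a subsequence converges.}
By \eqref{g},
\[
\frac12\int b(z_n^+)^2=2J(z_n)-\langle J'(z_n),z_n\rangle+\int b\,\big(g(z_n^+)-z_n^+\big)
\le C\big(1+\|z_n\|^{3/2}\big),
\]
so Lemma \ref{compact} applies.

\smallbreak
Hence $J$ has a critical point $z\ne0$. Testing with $z^-$ shows that $z\ge0$. Lemma
\ref{compact}, applied to the constant sequence, shows that $z\in X$.
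\end{proof}

\begin{remark}
The proofs of Lemmas 4.3 and 6.3 in the arXiv version of \cite{DF} select test functions
adapted to the sign of $c_\lambda$. Under \eqref{A1} these need not exist. Take
$c_+=\mathbf 1_E(x_1)=1-c_-$, where $E\subset\R$ and its complement meet every interval in
positive measure. Sobolev functions are continuous on almost every line parallel to the
$x_1$-axis. So if $\lambda>0$, $w,\phi\in\Ho$ and $c_\lambda w\phi\ge0$, then $w\phi=0$. The
division by $\ln t_n$ in Lemma \ref{compact} and Step 2 above avoid such a choice.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{S5}

From here on we assume \eqref{A1}. For $a\in X$ and $\rho=e^{2a}$, let
$L_{\lambda,a}:=-\Delta_\rho-\rho c_\lambda$. If $0\le\lambda<\gamma(a)$, this operator is
coercive, because by \eqref{gamma} its quadratic form is at least
$(1-\lambda/\gamma(a))\int\rho|\nabla\phi|^2$.

Suppose that $a$ solves $(P_{\lambda_0})$, and let $z\in X$ with $\inf z>-1$. By \eqref{key},
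$u=a+\ln(1+z)$ solves \eqref{Pl} if and only if
\begin{equation}\label{shift}
-\Delta_\rho z=\rho\,\big[c_\lambda\,g(z)+(\lambda-\lambda_0)\,c_+a\,(1+z)\big].
\end{equation}
Likewise, $u$ is an upper solution if \eqref{shift} holds with $\ge$.

\begin{lemma}\label{first}
Let $a$ solve $(P_{\lambda_0})$ with $0\le\lambda_0<\gamma(a)$. For all $\lambda$ near
$\lambda_0$, \eqref{Pl} has a solution $u$ with $\lambda<\gamma(u)$.
\end{lemma}

\begin{proof}
For $z$ in the open unit ball of $L^\infty(\Omega)$ put
\[
\Phi(\lambda,z):=z-L_{\lambda_0,a}^{-1}\Big(\rho\,\big[c_\lambda g(z)-c_{\lambda_0}z
+(\lambda-\lambda_0)c_+a(1+z)\big]\Big).
\]
By (L3), $\Phi$ is a $\mathcal C^1$ map into $L^\infty(\Omega)$ whose zeros lie in $X$ and solve
\eqref{shift}. As $g(0)=0$ and $g'(0)=1$, we have $\Phi(\lambda_0,0)=0$ and
$\partial_z\Phi(\lambda_0,0)=\mathrm{Id}$. The implicit function theorem gives solutions
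$u_\lambda$ of \eqref{Pl} with $\|u_\lambda-a\|_\infty\to0$ as $\lambda\to\lambda_0$. By
\eqref{gamma}, $\gamma(u_\lambda)\ge e^{-4\|u_\lambda-a\|_\infty}\gamma(a)$, which exceeds
$\lambda$ for $\lambda$ near $\lambda_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Apply Lemma \ref{first} with $\lambda_0=0$. For small $\lambda>0$ it gives a solution $u$ for
which $L_{\lambda,u}$ is coercive. Since $(c_\lambda)^+=\lambda c_+\not\equiv0$, Proposition
\ref{second} gives a second one.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

Two more lemmas are needed. The first takes the place of \cite[Section 5]{DF} and of the a
priori bound \cite[Lemma 3.1]{DJ} used there. This time we take a tangent to $|\nabla u|^2$.

\begin{lemma}\label{below}
If \eqref{P} has an upper solution $\beta$, then it has a solution $u\le\beta$.
\end{lemma}

\begin{proof}
Let $\rho:=e^{2tx_1}$ and $L:=-\Delta_\rho-\rho c=\rho\,(-\Delta-2t\partial_1-c)$, where
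$t^2\ge2C_c$. For $\phi\in\Ho$ and $\psi:=e^{tx_1}\phi$, (L1) gives
\[
\int\rho|\nabla\phi|^2=\int\big(|\nabla\psi|^2+t^2\psi^2\big)\ge2\int|c|\psi^2=2\int\rho|c|\phi^2 .
\]
So $L$ is coercive. Let $\alpha\in X$ solve $L\alpha=\rho(h-t^2)$. Every $u\in X$ satisfies
\[
L(u-\alpha)=\rho\,(Au-cu-h)+\rho\,|\nabla u-te_1|^2 .
\]
Taking $u=\alpha$ shows that $\alpha$ is a lower solution. Taking $u=\beta$ shows, by (L3),
that $\alpha\le\beta$. Now apply Lemma \ref{order}.
\end{proof}

Let $a\in X$. By (L1), the infimum $\gamma(a)$ is attained at some $\varphi_a\ge0$, and
$L_{\gamma(a),a}\varphi_a=0$. This function is bounded by (L2), and positive in $\Omega$ by
Harnack's inequality \cite{Se}.

Under \eqref{A2}, a solution $u$ of \eqref{Pl} has $\Delta e^u\in L^p(\Omega)$. So $e^u$, and
hence $u$, lies in $W^{2,p}(\Omega)\subset\mathcal C^1(\overline\Omega)$
\cite[Theorem 9.15]{GT}. We also use the classical Hopf lemma \cite[Theorem 3.27]{Tr}: under
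\eqref{A2}, if $0\lneqq y\in W^{2,p}(\Omega)\cap\Ho$ and $-\Delta y+B\cdot\nabla y+Cy\ge0$, with
$B$ bounded and $C\ge0$ constant, then $y\gg0$.

\begin{lemma}\label{comp}
Let $\lambda\ge0$, and let $\alpha\ne\beta$ be a lower and an upper solution of \eqref{Pl}. Then
$\lambda\ne\gamma(\alpha)$, and
\[
\alpha\le\beta\iff\lambda<\gamma(\alpha).
\]
If $\alpha\le\beta$ and both are solutions, possibly for other values of the parameter, then
$\alpha\prec\beta$.
\end{lemma}

\begin{proof}
Let $v:=\beta-\alpha$ and $\rho:=e^{2\alpha}$. The inequality $A\beta-A\alpha\ge c_\lambda v$
reads
\begin{equation}\label{lin}
L_{\lambda,\alpha}v=\rho\,(-\Delta v-2\nabla\alpha\cdot\nabla v-c_\lambda v)\ge\rho|\nabla v|^2 .
\end{equation}
If $\lambda<\gamma(\alpha)$, then $v\ge0$ by (L3). For any $\lambda$, testing with
$\varphi_\alpha$ gives
\[
(\gamma(\alpha)-\lambda)\int\rho\,c_+v\,\varphi_\alpha\ge\int\rho|\nabla v|^2\varphi_\alpha>0 .
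\]
So $\lambda\ne\gamma(\alpha)$, and $v\ge0$ forces $\lambda<\gamma(\alpha)$.

The last claim needs a proof only under \eqref{A2}. Take $\theta\in W^{2,p}(\Omega)$ with
$-\Delta\theta=c_-$. By \eqref{lin}, the function $y:=e^\theta v\gneqq0$ satisfies
\[
-\Delta y+2\nabla(\theta-\alpha)\cdot\nabla y
+\big(2\nabla\alpha\cdot\nabla\theta-|\nabla\theta|^2\big)y\ge\lambda c_+y\ge0 .
\]
The coefficients on the left are bounded, so $y\gg0$ and hence $v\gg0$.
\end{proof}

Proposition \ref{second} and Lemma \ref{comp} together show that
\begin{equation}\label{pair}
\text{if $u$ solves \eqref{Pl} and $0<\lambda<\gamma(u)$, then \eqref{Pl} has a solution
$\tilde u\succ u$.}
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}, i)}]
For $\lambda>0$, $u_0$ is a lower solution of \eqref{Pl} and not a solution. A solution $u$ with
$c_+u\ge0$ is an upper solution of $(P_0)$, so $u_0\prec u$ by Lemma \ref{comp}. Let $S$ be the
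set of $\lambda>0$ for which such a solution exists. By Lemma \ref{comp} with $\alpha=u_0$, $S$
consists of those $\lambda\in\,]0,\gamma_1[$ for which \eqref{Pl} is solvable. It is non-empty
by Lemma \ref{first}. Put $\bar\lambda:=\sup S\le\gamma_1$.

\step{1}{Two solutions for $0<\lambda<\bar\lambda$.}
Take $\lambda'\in S$ with $\lambda'>\lambda$, and a solution $\beta\ge u_0$ of
$(P_{\lambda'})$. As $c_+\beta\gneqq0$, it is an upper solution of \eqref{Pl} and not a
solution. Lemma \ref{order} gives a solution $u_{\lambda,1}$ between $u_0$ and $\beta$. Lemma
\ref{comp} gives $\lambda<\gamma(u_{\lambda,1})$, and \eqref{pair} gives $u_{\lambda,2}$. For
any $\lambda'\in\,]\lambda,\bar\lambda[$, Lemma \ref{comp} with the upper solution
$u_{\lambda',1}$ then yields $u_{\lambda,1}\prec u_{\lambda',1}$.

\step{2}{A solution for $\lambda=\bar\lambda$.}
Let $\lambda_n\uparrow\bar\lambda$, $u_n:=u_{\lambda_n,1}$ and $z_n:=e^{u_n-u_0}-1\ge0$. Put
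$\rho:=e^{2u_0}$, $b_n:=\rho c_{\lambda_n}$ and $k:=u_0\mathbf 1_{\{c_+>0\}}$. Then
\eqref{shift} reads $-\Delta_\rho z_n=b_nf(x,z_n)$, with $f$ as in Lemma \ref{compact}. Since
$\lambda_n<\gamma(u_n)$,
\begin{equation}\label{stab}
\int e^{2u_n}c_{\lambda_n}\phi^2\le\int e^{2u_n}|\nabla\phi|^2,\qquad\phi\in\Ho .
\end{equation}
Using $\phi_n:=z_n/(1+z_n)$ first in \eqref{stab} and then in the equation, we get
\[
\int b_nz_n^2\le\int\rho\nabla z_n\cdot\nabla\phi_n=\int b_nz_n\big(\ln(1+z_n)+k\big)
\le C\big(1+\|z_n\|^{3/2}\big).
\]
By Lemma \ref{compact} and \eqref{shift}, the increasing sequence $\{u_n\}$ converges a.e.\ to
a solution $\bar u\in X$ of $(P_{\bar\lambda})$. As $\bar u\ge u_0$, we have $u_0\prec\bar u$.

\step{3}{Uniqueness for $\lambda=\bar\lambda$.}
Dominated convergence in \eqref{stab} gives $\bar\lambda\le\gamma(\bar u)$. If the inequality
were strict, Lemma \ref{first} would give a solution $u$ of \eqref{Pl} for some
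$\lambda\in\,]\bar\lambda,\gamma(\bar u)[$. As $\bar u$ is a lower solution of that problem,
Lemma \ref{comp} would give $u\ge\bar u$. Then $\lambda\in S$, which is impossible. So
$\bar\lambda=\gamma(\bar u)$, and Lemma \ref{comp} excludes any other solution.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}, ii)}]
For $\lambda>0$, $u_0$ is an upper solution of \eqref{Pl} and not a solution. Lemma
\ref{below} gives a solution $u_{\lambda,1}\le u_0$. By Lemma \ref{comp},
$u_{\lambda,1}\prec u_0$ and $\lambda<\gamma(u_{\lambda,1})$, so \eqref{pair} gives
$u_{\lambda,2}$. If $\lambda<\lambda'$, then $u_{\lambda,1}$ is an upper solution of
$(P_{\lambda'})$ and not a solution, so $u_{\lambda',1}\prec u_{\lambda,1}$ by Lemma \ref{comp}.

Suppose that $c_+u_{\lambda,2}\le0$. Then $u_{\lambda,2}$ is a lower solution of $(P_0)$. Three
applications of Lemma \ref{comp} give in turn $u_{\lambda,2}\le u_0$,
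$\lambda<\gamma(u_{\lambda,2})$ and $u_{\lambda,2}\le u_{\lambda,1}$. The last inequality is
false.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}, iii)}]
The case $0<\lambda<\gamma_1$ is \eqref{pair}, and the case $\lambda=\gamma_1$ follows from
Lemma \ref{comp}. Let $\lambda>\gamma_1$, $\rho:=e^{2u_0}$ and $z:=-\varepsilon\varphi_{u_0}$.
Since $g$ is convex with $g(0)=0$ and $g'(0)=1$, we have $z\le g(z)\le(\gamma_1/\lambda)z$ for
small $\varepsilon>0$. Hence
\[
-\Delta_\rho z=\rho\,(\gamma_1c_+z-c_-z)\ge\rho\,c_\lambda\,g(z).
\]
By \eqref{shift}, $u_0+\ln(1+z)\lneqq u_0$ is an upper solution. Lemma \ref{below} gives a
solution $u$ below it, and $u\prec u_0$ by Lemma \ref{comp}.
\end{proof}

\end{document}
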